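\documentclass[11pt]{article}

\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lojasiewicz}{\L{}ojasiewicz}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Proofs by example via a single resultant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Matschke's ``proof by example'' theorem says that a polynomial vanishes on an irreducible variety as soon as it is small at one sufficiently generic point near the variety.
We give a short proof of this theorem over every number field, at every place, and with the original constants.

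The original argument depends on heights of varieties, an arithmetic B\'ezout inequality and an arithmetic Nullstellensatz.
Ours needs none of them: it applies Cauchy's root bound and the product formula to one classical resultant.
It also gives better bounds, which we illustrate with Thales' theorem.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{Motivation}

Can one numerical experiment establish that a polynomial $g$ vanishes on a variety~$X$?
Matschke~\cite{Matschke} showed that it can, provided that the free coordinates of the test point have rapidly growing heights and the experiment is precise enough.
His proof draws on the arithmetic B\'ezout inequality and the arithmetic Nullstellensatz of Krick, Pardo and Sombra~\cite{KPS}, and hence on the theory of heights of varieties.
The statement, however, involves only heights of numbers.
This note gives a proof that stays at the same level.

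\subsection{Main theorem}

We write $h$ for the absolute logarithmic Weil height and $N_v$ for the local degree at a place~$v$; see Section~\ref{secHeights}.
Throughout, $m,n,D\geq 1$, as is tacitly assumed in~\cite{Matschke}.

\begin{theorem}[Robust main theorem {\cite[Thm.~4.1]{Matschke}}]
\label{thmMain}
Let $K$ be a number field and $v$ a place of~$K$.
Let $f_1,\ldots,f_m,g\in K[x_1,\ldots,x_n]$ have maximal degree~$D$, and assume that $X=V(f_1,\ldots,f_m)\subseteq\AA^n$ is irreducible over $K$ and has dimension~$d$.
Let $P=(p_1,\ldots,p_n)\in K^n$ and $R\geq\max(1,|P|_v)$, and put $H_i:=h(f_1,\ldots,f_m,g,p_1,\ldots,p_i)$.
Assume that
\begin{equation}
\label{eqGeneric}
h(p_i)\geq nD^{m+1}\big(H_{i-1}+4\log(n+2)\big)\qquad\textnormal{for }1\leq i\leq d,
\end{equation}
and define $\eps$ by
\begin{equation}
\label{eqEps}
\log\eps:=-4\tfrac{[K:\QQ]}{N_v}(n+1)^2D^n\Big([K:\QQ]H_d+\log m+(n+7)D\log(n+1)+\tfrac{\log R}{n+1}\Big).
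\end{equation}
If $|f_1(P)|_v,\ldots,|f_m(P)|_v$ and $|g(P)|_v$ are all at most $\eps$, then $g$ vanishes on $X(\overline\QQ)$.
\end{theorem}

\paragraph{What the proof uses.}
We quote only textbook facts: the product formula, three basic properties of the multivariate resultant, the Newton--Puiseux theorem, and elementary dimension theory.
No result of~\cite{Matschke} is used, and no degree or height estimate is imported from elsewhere.
The one new step is Lemma~\ref{lemKey}, which is purely algebraic.

\paragraph{Basic idea.}
Suppose that $g|_X\neq 0$, and put $f_0:=g$.
We form the resultant $\chi$ of the $d$ equations $x_k=t_k$ and of $n-d+1$ equations of the shape
\[
z\cdot(\textnormal{general linear combination of the }f_i)+(\textnormal{general polynomial $E$ of degree }D)=0.
\]
If all $f_i(P)$ are tiny, then $z$ can be taken huge while the $zf_i(P)$ stay bounded.
A bounded change in the lower order terms of the polynomials $E$ then turns $P$ into an exact solution, with $t_k=p_k$.
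So $\chi$ has a huge root~$z$, and its leading coefficient must be tiny.
But this coefficient does not depend on the lower order terms that we changed (Lemma~\ref{lemKey}).
It is thus a fixed polynomial of bounded height, and such a polynomial cannot be tiny at a generic point $(p_1,\ldots,p_d)$.

\subsection{History}

\paragraph{Earlier proofs by example.}
Hong~\cite{Hong} showed that certain theorems of plane geometry follow from one approximately verified instance.
Coordinates of rapidly growing height appear in the Witness Theorem of Blum, Cucker, Shub and Smale~\cite[Ch.~7]{BCSS} and in work of Koiran~\cite{Koiran}.
Step~1 in Section~\ref{secProof} is this familiar argument.

\paragraph{The original proof.}
Matschke cuts $X\cap V(g)$ with the hyperplanes $x_i=p_i$ one at a time.
He bounds the height of each section by arithmetic B\'ezout and uses Chow forms to see that the dimension drops.
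To the final, empty section he applies a \lojasiewicz{} inequality, which he derives from the arithmetic Nullstellensatz.
We know of no other proof of Theorem~\ref{thmMain}.
Earlier inequalities of this type are due to Brownawell~\cite{Brownawell}.

\paragraph{Jelonek's method.}
The idea of multiplying the equations by a new variable $z$ and then taking general linear combinations comes from Jelonek's proof of the effective Nullstellensatz~\cite{Jelonek}.
D'Andrea, Krick and Sombra~\cite{DKS} added heights and parameters to his method, by means of arithmetic intersection theory in multiprojective spaces.
These two papers are the closest to ours.
Lemma~\ref{lemKey} takes the place of the Noether normalization in their argument, and Lemma~\ref{lemHadamard} takes the place of the intersection theory.

\paragraph{Perturbed resultants.}
The leading coefficient of $\chi$ is a generalized characteristic polynomial in the sense of Canny~\cite{Canny}, taken for a general perturbation; see also Rojas~\cite{Rojas} and Pogudin~\cite{Pogudin}.
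Lemma~\ref{lemKey} reflects the principle that initial forms of Chow forms describe limit cycles~\cite{KSZ}, but we prove it directly.
Valuations of coefficients of resultants have recently been used in~\cite{BSTW} to detect approximate solutions.

\section{Prerequisites}
\label{secPrerequisites}

Everything in this section is known.
We prove the three lemmas so that all estimates can be checked here.

\subsection{Heights}
\label{secHeights}

For a place $w$ of $K$, let $|\cdot|_w$ be the absolute value that extends a standard one of~$\QQ$.
We extend it to an algebraic closure $\Kbar_w$ of the completion~$K_w$.
Let $N_w$ be the degree of $K_w$ over the closure of~$\QQ$, and put $\omega_w:=N_w/[K:\QQ]$.
Let $\delta_w:=1$ if $w$ is archimedean and $\delta_w:=0$ otherwise.
Then $\sum_w\omega_w\delta_w=1$, and the product formula reads $\sum_w\omega_w\log|a|_w=0$ for $a\in K^*$.

For a finite collection $A$ of numbers and polynomials, $|A|_w$ is the largest absolute value of any of these numbers or coefficients.
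We put $|A|_w^+:=\max(1,|A|_w)$ and, for $A$ over $K$,
\[
h(A):=\sum_w\omega_w\log|A|_w^+.
\]

\begin{lemma}[Cauchy's inequalities]
\label{lemCauchy}
Over $\Kbar_w$ the following hold.
\begin{enumerate}
\item[\textnormal{(a)}] If a polynomial is bounded by $C$ on the closed unit polydisc, then so are its coefficients.
\item[\textnormal{(b)}] If $c_\ell a^\ell+\cdots+c_0=0$ and all $|c_k|_w\leq C$, then $|c_\ell|_w\,|a|_w^+\leq 2^{\delta_w}C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For archimedean $w$, the coefficients are Fourier coefficients on the unit torus.
Otherwise, scale a largest coefficient to~$1$.
The reduction is a non-zero polynomial over an infinite field, so it has a non-zero value.

(b) We may assume $|a|_w>1$, and we use $c_\ell=-\sum_{k=1}^{\ell}c_{\ell-k}a^{-k}$.
For non-archimedean $w$ this gives $|c_\ell a|_w\leq C$.
For archimedean $w$ it gives $|c_\ell|_w(|a|_w-1)\leq C$, so $|c_\ell a|_w\leq 2C$.
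\end{proof}

\subsection{Resultants}

Let $A_0,\ldots,A_n$ be forms in $x_0,\ldots,x_n$ of degrees $D_0,\ldots,D_n\geq1$.
Their resultant is a polynomial in their coefficients, defined over the integers, with the following properties; see \cite[Ch.~3, \S\S2--3]{CLO} or \cite[Ch.~IX, \S3]{Lang}.
\begin{enumerate}
\item[(R1)] Over an algebraically closed field, $\Res(A_0,\ldots,A_n)=0$ if and only if the $A_j$ have a common zero in~$\PP^n$.
\item[(R2)] It is homogeneous of degree $\prod_{i\neq j}D_i$ in the coefficients of~$A_j$.
\item[(R3)] $\Res(x_0^{D_0},\ldots,x_n^{D_n})=1$.
\end{enumerate}

\begin{lemma}[Poisson's factorization]
\label{lemPoisson}
Fix all forms but $A_j$, over an algebraically closed field.
If the resultant is not identically zero as a polynomial in the coefficients of $A_j$, then it is a constant times a product of factors $A_j(\xi)$, where each $\xi\neq0$ is a common zero of the fixed forms.
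\end{lemma}

\begin{proof}
By (R1), the zero set of this polynomial is the union of the hyperplanes $\{A_j(\xi)=0\}$.
Each of them gives a linear factor, so there are only finitely many.
They are therefore the irreducible components of the zero set, and no other factor occurs.
\end{proof}

For a form $A$ over $\Kbar_w$, let $\|A\|_w$ be the sum of the absolute values of its coefficients if $w$ is archimedean, and their maximum otherwise.
The next proof is Gershgorin's eigenvalue argument, as applied to tensors by Qi~\cite{Qi} and by Hu, Huang, Ling and Qi~\cite{HHLQ}.
For related bounds see Sombra~\cite{Sombra}.

\begin{lemma}[Hadamard inequality for resultants]
\label{lemHadamard}
For forms over $\Kbar_w$,
\[
|\Res(A_0,\ldots,A_n)|_w\leq\prod_{j=0}^n\|A_j\|_w^{\prod_{i\neq j}D_i}.
\]
\end{lemma}

\begin{proof}
By (R2) we may assume that all $\|A_j\|_w=1$.
By (R2) and (R3), the polynomial $\Res(A_0+Tx_0^{D_0},\ldots,A_n+Tx_n^{D_n})$ is monic in~$T$.
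Its constant term is the resultant in question, so it suffices to show that each root $\lambda$ has $|\lambda|_w\leq1$.
By (R1), the forms $A_j+\lambda x_j^{D_j}$ have a common zero $\xi\neq0$.
Scale $\xi$ so that a largest coordinate $\xi_j$ equals~$1$.
Then $|\lambda|_w=|A_j(\xi)|_w\leq1$.
\end{proof}

\section{An effective \lojasiewicz{} inequality at generic points}
\label{secLojasiewicz}

A system whose zero set has dimension less than $d$ cannot be almost satisfied at a point with $d$ generic coordinates.
The following theorem makes this explicit.
We use the convention $\dim\emptyset=-1$.

\begin{theorem}[\lojasiewicz{} inequality at generic points]
\label{thmLoj}
Let $0\leq d\leq n$, and let $f=(f_0,\ldots,f_m)$ be polynomials in $K[x_1,\ldots,x_n]$ of degree at most $D$ with $\dim V(f)<d$.
Let $v$ be a place of~$K$, let $P=(p_1,\ldots,p_n)\in K^n$, and let $R\geq|P|_v^+$.
Put
\[
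r:=n-d,\qquad M:=\tbinom{n+D}{n},\qquad \Delta:=D^{r+1},\qquad \mu:=(r+1)D^r,
\]
and for $0\leq i\leq d$,
\[
b_i:=\mu h(f)+\Delta\sum_{k=1}^{i}h(p_k)+\mu\log(2M^2)+d\Delta\log2.
\]
If $h(p_i)>b_{i-1}+\log2$ for $1\leq i\leq d$, then
\[
\log\max_i|f_i(P)|_v\geq-\tfrac{[K:\QQ]}{N_v}\,b_d-\mu\log(6MR).
\]
\end{theorem}

Passing to a maximal linearly independent subfamily of $f$ preserves $V(f)$, and it increases neither $h(f)$ nor $\max_i|f_i(P)|_v$.
So we assume from now on that $m+1\leq M$.

\subsection{The resultant and its leading coefficient}

Let $F_i:=x_0^Df_i(x_1/x_0,\ldots,x_n/x_0)$.
With new variables $z$, $t=(t_1,\ldots,t_d)$, $u=(u_{ji})$ and $e=(e_{j\alpha})$, define
\[
G_j:=z\sum_{i=0}^m u_{ji}F_i+\sum_{|\alpha|=D}e_{j\alpha}x^\alpha\qquad(0\leq j\leq r),
\]
where $x^\alpha=x_0^{\alpha_0}\cdots x_n^{\alpha_n}$ runs over the $M$ monomials of degree~$D$.
Our resultant is
\[
\chi(z,t,u,e):=\Res(x_1-t_1x_0,\ldots,x_d-t_dx_0,G_0,\ldots,G_r)\in K[z,t,u,e].
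\]
It is non-zero by (R1), since the forms can be specialized to $x_1,\ldots,x_d,x_0^D,x_{d+1}^D,\ldots,x_n^D$.
Let $c(t,u,e)\neq0$ be the coefficient of the highest power of $z$ in~$\chi$.

\begin{lemma}[The leading coefficient ignores lower order terms]
\label{lemKey}
No variable $e_{j\alpha}$ with $\alpha_0>0$ occurs in~$c$.
\end{lemma}

\begin{proof}
Fix~$j$, and write $u_j$ and $e_j$ for the variables $u_{ji}$ and $e_{j\alpha}$ with this first index.
Let $L$ be an algebraic closure of the field generated over $K$ by $t$ and by the remaining variables in $u$ and~$e$.
The field $\Omega:=\bigcup_{N\geq1}L((z^{-1/N}))$ of Puiseux series in $1/z$ is algebraically closed \cite[Cor.~13.15]{Eisenbud}.
Since $\chi\neq 0$, Lemma~\ref{lemPoisson} gives
\[
\chi=\gamma\prod_\xi G_j(\xi)\qquad\textnormal{in }\Omega[u_j,e_j],
\]
where $\gamma\in\Omega^*$ and each $\xi\in\Omega^{n+1}\setminus\{0\}$ is a common zero of the other $n$ forms.
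View the factors as series in descending powers of $z$ with coefficients in the domain $L[u_j,e_j]$.
Leading coefficients multiply, so it suffices to prove the assertion for the leading coefficient of a single factor
\[
G_j(\xi)=z\sum_iu_{ji}F_i(\xi)+\sum_\alpha e_{j\alpha}\xi^\alpha.
\]
Scale $\xi$ so that it contains no positive power of $z$ and its constant term $\bar\xi\in L^{n+1}$ is non-zero.

\smallskip\noindent
Case 1: Some $F_i(\bar\xi)\neq0$.
Then the leading coefficient is $\sum_iu_{ji}F_i(\bar\xi)$, which is free of~$e_j$.

\smallskip\noindent
Case 2: All $F_i(\bar\xi)=0$.
Then $\bar\xi_0=0$.
Indeed, otherwise $(\bar\xi_1/\bar\xi_0,\ldots,\bar\xi_n/\bar\xi_0)$ would be a zero of $f$ whose first $d$ coordinates are $t_1,\ldots,t_d$.
These are algebraically independent over~$K$, which contradicts $\dim V(f)<d$.
Hence the variables $e_{j\alpha}$ with $\alpha_0>0$ occur in $G_j(\xi)$ only together with negative powers of~$z$.
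On the other hand, the coefficient of $z^0$ is non-zero, because its part involving $e_j$ is $\sum_\alpha e_{j\alpha}\bar\xi^\alpha\neq0$.
So these variables do not occur in the leading coefficient.
\end{proof}

\subsection{Proof of the inequality}
\label{secProof}

\begin{proof}[Proof of Theorem~\ref{thmLoj}]
We first bound~$\chi$.
Let $w$ be any place and $\rho\geq1$.
For values in $\Kbar_w$ with $|z|_w,|u|_w\leq1$ and $|e|_w\leq\rho$, the assumption $m+1\leq M$ gives $\|G_j\|_w\leq(2M^2)^{\delta_w}\rho\,|f|_w^+$.
Also $\|x_k-t_kx_0\|_w\leq2^{\delta_w}|t_k|_w^+$.
So by Lemma~\ref{lemHadamard},
\begin{equation}
\label{eqChiBound}
|\chi(z,t,u,e)|_w\leq\rho^\mu B_w\prod_{k=1}^d\big(|t_k|_w^+\big)^\Delta,
\qquad\textnormal{where }B_w:=\big(|f|_w^+\big)^\mu\big(2^{d\Delta}(2M^2)^\mu\big)^{\delta_w}.
\end{equation}
Put $B_{w,i}:=B_w\prod_{k\leq i}(|p_k|_w^+)^\Delta$, so that $\sum_w\omega_w\log B_{w,i}=b_i$.

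Regard $c$ as a polynomial in $(u,e)$, and let $q\in K[t]$ be one of its non-zero coefficients.
For $0\leq i\leq d$, let $q_i$ be obtained from $q$ by substituting $p_1,\ldots,p_i$ for $t_1,\ldots,t_i$.
The coefficients of $q_i$ are among those of $\chi$ after the same substitution.
Thus \eqref{eqChiBound} with $\rho=1$ and Lemma~\ref{lemCauchy}(a) give
\begin{equation}
\label{eqQBound}
|q_i|_w\leq B_{w,i}\qquad\textnormal{for all }w.
\end{equation}
We show that the number $q_d\in K$ is non-zero, and that it is small at $v$ if the $f_i(P)$ are.

\medskip\noindent
\emph{Step 1: $q_d\neq0$.}
Otherwise let $i\geq1$ be minimal with $q_i=0$.
View $q_{i-1}$ as a polynomial in $t_{i+1},\ldots,t_d$, and choose a non-zero coefficient.
It is a polynomial in $t_i$ with root~$p_i$; let $a\in K^*$ be its leading coefficient.
By \eqref{eqQBound} and Lemma~\ref{lemCauchy}(b),
\[
|a|_w\,|p_i|_w^+\leq2^{\delta_w}B_{w,i-1}\qquad\textnormal{for all }w.
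\]
Taking logarithms and summing with the weights $\omega_w$ yields $h(p_i)\leq\log2+b_{i-1}$, contrary to the hypothesis.

\medskip\noindent
\emph{Step 2: $q_d$ is small at $v$.}
Let $\eta:=\max_i|f_i(P)|_v$, and take any $z_0\in K$ with $|z_0|_v\,\eta\leq1$.
Put $p:=(p_1,\ldots,p_d)$ and $p_0:=1$.
Choose $s\in\{0,\ldots,n\}$ with $|p_s|_v$ maximal, so that $1\leq|p_s|_v\leq R$.

Give $(u,e)$ any value in the closed unit polydisc over~$\Kbar_v$, and set $z=z_0$.
Then
\[
|G_j(1,P)|_v\leq(m+1)+M|p_s|_v^D\leq2M|p_s|_v^D.
\]
For each $j$, subtract $G_j(1,P)/p_s^{D-1}$ from the entry $e_{j\alpha}$ that belongs to the monomial $x^\alpha=x_0x_s^{D-1}$.
The resulting tuple $e'$ satisfies $|e'|_v\leq3MR$.
With the parameters $(z_0,p,u,e')$, all $n+1$ forms vanish at $(1,P)$.
Hence $z_0$ is a root of $\chi(z,p,u,e')\in\Kbar_v[z]$.

By \eqref{eqChiBound} and Lemma~\ref{lemCauchy}(a), the coefficients of this polynomial are bounded by $(3MR)^\mu B_{v,d}$.
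Its top coefficient is $c(p,u,e')$, which equals $c(p,u,e)$ by Lemma~\ref{lemKey}.
So Lemma~\ref{lemCauchy}(b) gives
\[
|c(p,u,e)|_v\,|z_0|_v\leq(6MR)^\mu B_{v,d}.
\]
This holds for all $(u,e)$ in the polydisc, so by Lemma~\ref{lemCauchy}(a) it also holds with the coefficient $q_d$ in place of $c(p,u,e)$.
If $\eta$ were zero, then $z_0$ could be arbitrarily large, which Step~1 forbids.
We may therefore take for $z_0$ the inverse of a largest $f_i(P)$, and obtain
\begin{equation}
\label{eqQSmall}
|q_d|_v\leq\eta\,(6MR)^\mu B_{v,d}.
\end{equation}

\medskip\noindent
\emph{Step 3: The product formula.}
Using \eqref{eqQSmall} at $v$ and \eqref{eqQBound} at all other places, we get
\[
0=\sum_w\omega_w\log|q_d|_w\leq b_d+\omega_v\big(\log\eta+\mu\log(6MR)\big),
\]
which is the assertion.
\end{proof}

\section{Proof by example scheme}
\label{secScheme}

\subsection{Robust main theorem}

It only remains to compare constants.

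\begin{proof}[Proof of Theorem~\ref{thmMain}]
Suppose that $g$ does not vanish on~$X$, and put $f_0:=g$.
As $X$ is irreducible over~$K$, the system $f=(f_0,\ldots,f_m)$ has $\dim V(f)<d$.
We use the notation of Theorem~\ref{thmLoj}.
Krull's principal ideal theorem gives $r\leq m$, so $\Delta\leq D^{m+1}$.
Further, $h(f),h(p_1),\ldots,h(p_i)\leq H_i$.
From $\mu D=(r+1)\Delta$ and $M\leq(n+1)^D$ we get
\[
\mu\leq(r+1)\Delta\qquad\textnormal{and}\qquad\mu\log M\leq(r+1)\Delta\log(n+1).
\]

Let $1\leq i\leq d$.
Then $r+1\leq r+i\leq n$, and hence
\begin{align*}
b_{i-1}+\log2
&\leq(r+i)\Delta H_{i-1}+2(r+1)\Delta\log(n+1)+(n+2)\Delta\log2\\
&\leq n\Delta\big(H_{i-1}+\log(8(n+1)^2)\big)\\
&<nD^{m+1}\big(H_{i-1}+4\log(n+2)\big)\leq h(p_i).
\end{align*}
So Theorem~\ref{thmLoj} applies.

Next, $\mu+d\Delta\leq(n+1)D^n$: this is an equality for $d=0$, and for $d\geq1$ it follows from $\Delta\leq D^n$.
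Since $12\leq(n+1)^4$, we also have
\[
\mu\log(12M^3)+d\Delta\log2\leq7(n+1)\Delta\log(n+1)\leq7(n+1)D^{n+1}\log(n+1).
\]
As $[K:\QQ]/N_v\geq1$, Theorem~\ref{thmLoj} now gives
\begin{equation}
\label{eqBetterEps}
\log\max_{0\leq i\leq m}|f_i(P)|_v\geq-\tfrac{[K:\QQ]}{N_v}(n+1)D^n\big(H_d+7D\log(n+1)+\log R\big).
\end{equation}
A term by term comparison with \eqref{eqEps} shows that the right-hand side is strictly larger than $\log\eps$.
This contradicts the hypothesis.
\end{proof}

\begin{remark}[Better bounds]
The proof shows that $D^{m+1}$ in \eqref{eqGeneric} may be replaced by $D^{n-d+1}$, and that $\log\eps$ may be any number below the right-hand side of~\eqref{eqBetterEps}.
Apart from the height $H_i$, these bounds do not depend on the number of equations.
\end{remark}

\begin{remark}[Reducible case]
Irreducibility was only used to get $\dim V(f)<d$.
For an arbitrary $X$ of dimension $d$, the same proof shows that $g$ vanishes on some $d$-dimensional component of $X$, as in \cite[Sect.~4.2]{Matschke}.
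\end{remark}

\begin{remark}[Dependence on $R$]
The simplified statement over $\QQ$ in \cite[Thm.~1.1]{Matschke} has to be read with $\eps$ depending on $R$ as well, and in this form it follows from Theorem~\ref{thmMain}.
The dependence cannot be dropped.
The polynomial $g=x_2$ does not vanish on the line $V(x_2^2-x_2,\,x_2x_3-1)\subset\AA^3$, yet all three polynomials tend to zero at $(p_1,1/N,N)$ as $N\to\infty$.
\end{remark}

\subsection{Example: Thales' theorem}

In \cite[Sect.~5.1]{Matschke}, Thales' theorem is proved by example with $K=\QQ$, $v=\infty$, $n=D=R=2$, $d=1$, $h(f)\leq\log2$ and $p_1=0.1234567890123$, at a precision of $10^{-1300}$.
In Theorem~\ref{thmLoj} these data give $M=6$ and $\mu=\Delta=4$.
Then
\[
b_0+\log2\leq9\log2+4\log72<24<13\log10=h(p_1),
\]
so $p_1$ is sufficiently generic.
Moreover,
\[
b_1+\mu\log(6MR)\leq8\log2+8\log72+52\log10<160<70\log10.
\]
Hence a precision of $10^{-70}$ is enough for the same example.

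\section{Discussion}

\paragraph{Limits of the method.}
Theorem~\ref{thmLoj} bounds the values of a system from below.
Unlike the arithmetic Nullstellensatz, it produces no polynomial identity, and Theorem~\ref{thmMain} needs none.
We have not reproved the further results of~\cite{Matschke} that rest on distance estimates for non-empty varieties, such as the dichotomy theorem.

\paragraph{A future problem.}
We treated all equations as having the same degree bound~$D$, as Theorem~\ref{thmMain} does.
A remark in \cite[Sect.~4.1]{Matschke} gives a variant of \eqref{eqGeneric} in terms of the individual degrees, which we do not cover.
Lemma~\ref{lemHadamard} already allows unequal degrees, so it would be interesting to extend Lemma~\ref{lemKey} accordingly.

\end{document}
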